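\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\maxsim}{\operatorname{MaxSim}}
\newcommand{\aprod}{p_{\mathrm{alt}}}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\LCST}{\mathsf{LCST}}
\newcommand{\BPP}{\textsf{BP-Satisfying-Pair}}
\newcommand{\BPC}{\textsf{BP-Pair-Class}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Fine-grained Complexity Meets Folding:\\ A Short Proof of the \BPC{} Equivalence}
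\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Goldwasser, Lyu, Rothblum and Rubinstein proved that a family of exact and approximate problems on pairs of strings, trees and tensors are all equivalent under near-linear time reductions. Their proof adapts the protocol for $\mathsf{IP}=\mathsf{PSPACE}$ to the communication setting, encodes it in tensors, and then simulates the tensors with several families of gadgets.

We give a short, self-contained proof of the whole equivalence.
\begin{itemize}
\item The approximation gap comes from one quadratic identity, which folds an inner product in half. Iterating it turns a branching program directly into a regular expression and a word. No quantified formulas, multilinear extensions or degree reduction are needed.
\item The tensor and $\LCS$ instances are read off from the leaves of this expression.
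\item One construction handles all the problems on trees. Its analysis is a computation with distances, and is the same for rooted and unrooted trees.
\end{itemize}
\end{abstract}

\section{Introduction}

Many problems in $\mathsf P$ ask for the best pair $(a,b)$ from two sets of $N$ small objects. Trying all pairs takes about $N^2$ time, and one may hope to do better by accepting an approximate answer. There are two kinds of evidence against this hope.
\begin{enumerate}
\item \textbf{Conditional lower bounds}, as in the distributed PCP framework of Abboud, Rubinstein and Williams~\cite{ARW17}.
\item \textbf{Reductions from the exact problem to its own approximation.} Chen, Goldwasser, Lyu, Rothblum and Rubinstein~\cite{CGLRR19} found such reductions for a family of problems that they named \BPC.
\end{enumerate}
Results of the second kind assume no hypothesis. In particular they are unaffected by the refutation of the Strong Exponential Time Hypothesis announced in October 2026 (see~\cite{Agg26} for an account). This paper gives a simpler proof of the main theorem of~\cite{CGLRR19}.

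\subsection{An Example: Exact and Approximate Closest Pair for $\LCS$}

In \textsf{Closest-LCS-Pair} we are given sets $A,B$ of $N$ strings of length $D$, and must compute the largest value of $\LCS(a,b)$ over $A\times B$.

\begin{theorem}[Informal, \cite{CGLRR19}]
For $D=2^{(\log N)^{o(1)}}$ and any fixed $\delta\in(0,1)$, solving \textsf{Closest-LCS-Pair} exactly is equivalent, under near-linear time reductions, to approximating it within a factor $2^{(\log D)^{1-\delta}}$.
\end{theorem}

The predicate $\LCS(a,b)\ge k$ is computable in small space, hence by a small branching program $P$. The task is to encode $a$ and $b$ \emph{separately}, so that the two encodings are very similar if $P$ accepts $(a,b)$ and very dissimilar otherwise.

\subsection{Techniques: Gaps from Folding}

\paragraph{The Earlier Route.}
In~\cite{CGLRR19}, $P$ is first written as a quantified Boolean formula, and the formula as a pair of tensors. The multilinear extensions of these tensors are fed to an interactive protocol with product, sum and degree-reduction operators. The transcripts of the protocol index a second pair of tensors, from which strings, regular expressions and trees are built.

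\paragraph{Folding.}
We work with functions of $(a,b)$ that take values in a finite field. A claim $\alpha(a)+\beta(b)=c$ compares two letters, $c-\alpha(a)$ and $\beta(b)$. To reach claims of this form we use the identity
\begin{equation}\label{eq:fold}
\ip{x'+rx''}{ry'+y''}=\ip{x'}{y''}+r\bigl(\ip{x'}{y'}+\ip{x''}{y''}\bigr)+r^2\ip{x''}{y'} .
\end{equation}
The middle coefficient is the inner product of $(x',x'')$ and $(y',y'')$. The left side is, for each $r$, an inner product of half the length. A linear combination of the gates of a circuit is an inner product of linear combinations of lower gates, so repeated folding takes us from the output to the inputs.

\paragraph{From Folds to a Regular Expression.}
Each fold becomes a union over guesses for the three coefficients, followed by a concatenation over all $r$. A wrong guess predicts the right value for at most two $r$. This is the only source of error in the paper.

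\paragraph{From the Expression to Everything Else.}
The resulting expression is a complete binary tree with a letter at each leaf. Listing its leaves in two different orders gives an $\LCS$ instance, and writing its letters as indicator vectors gives tensors. For trees, we record the letter and position of each leaf as the length of a pendant path. An isomorphism of subtrees preserves distances, and these force it to respect both the letters and the unions.

\subsection{Our Results in Detail}

We prove the full equivalence \cite[Theorem~3.1]{CGLRR19}, restated as Theorem~\ref{thm:main}, with the same sizes and approximation factors. The only outside results used are Savitch's theorem and the conversion of regular expressions to automata.

The decision problems need no gadgets of their own, because the instances that have a gap serve for them too. For a program of size $S$ and gap $\eps$, our objects have size $2^{O(\log^3S\cdot\log(\eps^{-1}\log S))}$, where~\cite{CGLRR19} has $\log^4S$ in place of $\log^3S$. The proof also bypasses a restricted tensor problem of~\cite{CGLRR19} that is too restrictive as defined there (Remark~\ref{rem:alphabet}). The equivalence for nearest neighbor search under $\LCS$ follows in a few lines. We do not revisit the results of~\cite{CGLRR19} on single large instances or on circuit lower bounds.

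\subsection{Related Works}

\paragraph{Interactive Proofs.}
The protocol in~\cite{CGLRR19} follows the proof of $\mathsf{IP}=\mathsf{PSPACE}$~\cite{LFKN92,Sha92,She92} and its communication version~\cite{AW09}. Meir~\cite{Mei13} recast that proof in terms of error-correcting codes. Our argument is still an interactive proof at heart, and its algebraic ingredients are known. Descending through a circuit one layer at a time is due to Goldwasser, Kalai and Rothblum~\cite{GKR15}. Merging two claims by a random linear combination is used in this setting in~\cite{CFS17}. Halving an inner product comes from~\cite{BCC16,BBB18}, and is a form of sum-check~\cite{BCS21}. The simplification is possible because a reduction, unlike a verifier, has time to write down an arbitrary linear combination of gates. It can therefore dispense with low-degree extensions and wiring predicates, and the argument becomes a closure property of vector spaces of functions.

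\paragraph{Gadgets.}
Branching programs were brought to this area in~\cite{AHVW16}. Writing the prover's choices as a union and the verifier's coins as a concatenation extends the one-round construction of~\cite{ARW17}. Tropical similarity and the order-reversing gadget for $\LCS$ are due to Abboud and Rubinstein~\cite{AR18}; we include a proof. Gadgets for subtree isomorphism appear in~\cite{ABHVZ16}, and~\cite{GHT21} gives a simple reduction from formulas to the exact problem. Encoding an index by the depth at which a large binary tree hangs is an idea of~\cite{CGLRR19}. Our distance argument replaces their separate analyses of subtree isomorphism and of rooted and unrooted common subtrees.

\subsection*{Organization of this Paper}
Section~\ref{sec:prelim} defines the problems. Section~\ref{sec:outline} states the main theorem and splits it into two directions. Section~\ref{sec:space} reduces every problem to branching programs. Sections~\ref{sec:regexp}--\ref{sec:trees} give the reductions in the other direction, and Section~\ref{sec:ds} treats data structures.

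\section{Preliminaries}\label{sec:prelim}

Logarithms are to base two, and \emph{near-linear} means $N^{1+o(1)}$. Each problem has two lists $A,B$ of $N$ elements as input, and $D$ is the largest size of an element. For a measure $\val$, the \emph{max} and \emph{min pair problems} ask for the maximum and minimum of $\val(a,b)$ over $A\times B$. A $\rho$-approximation of $v$ is a number in $[v/\rho,\rho v]$.

\paragraph{Branching Programs.}
A (nondeterministic) branching program $P$ of length $T$ and width $W$ has $T$ layers of $W$ nodes. Each layer but the last reads one input bit, and has edges labelled $0$ or $1$ into the next layer. The program accepts if the edges whose labels equal the bits read contain a path from the first node of the first layer to the first node of the last. We write $P(a,b)=1$ if it accepts the concatenation of $a$ and $b$, and $P(a,b)=0$ otherwise. It has \emph{size at most $S$} if $T$, $W$ and the number of inputs are at most $S$; we assume $S\ge4$. \BPP{} asks, given $P$, whether $P(a,b)=1$ for some $(a,b)\in A\times B$.

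\paragraph{Strings and Regular Expressions.}
$\LCS(a,b)$ is the length of a longest common subsequence. Its pair problems are \textsf{Closest-LCS-Pair} and \textsf{Furthest-LCS-Pair}. For a regular expression $E$ with language $L(E)$ and a word $w$, let $\agr(E,w)$ be the largest number of positions in which a word of $L(E)$ of length $|w|$ agrees with $w$ ($-\infty$ if there is no such word). Put $\maxsim(E,w)=\agr(E,w)/|w|$. For words of length $D$ and expressions of length $\poly(D)$, \textsf{Closest-RegExp-String-Pair} is the max pair problem of $\maxsim$, and \textsf{RegExp-String-Pair} asks whether some pair has $w\in L(E)$. Alphabets may grow with $D$.

\paragraph{Tensors.}
For even $t$ and $u,v\colon\{0,1\}^t\to\{0,1\}$, the \emph{tropical similarity} is
\[
s(u,v)=\E_{i_1}\max_{i_2}\E_{i_3}\cdots\max_{i_t}\,u_iv_i .
\]
Its pair problems are \textsf{Max-TropSim} and \textsf{Min-TropSim}. Replacing $\E$ by $\wedge$ and $\max$ by $\vee$ gives the \emph{alternating product} $\aprod(u,v)$, and \textsf{OAPT} asks for a pair with $\aprod=0$. An average of numbers in $[0,1]$ equals $1$ exactly when all of them do, and their maximum equals $1$ exactly when one does. Hence
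\begin{equation}\label{eq:alt}
\aprod(u,v)=0\iff s(u,v)<1 .
\end{equation}

\paragraph{Trees.}
Trees are unordered and have bounded degree. A subtree is a connected subgraph. $\LCST(G,H)$ is the largest number of vertices of a tree isomorphic to subtrees of both $G$ and $H$. Its pair problems are \textsf{Max-LCST-Pair} and \textsf{Min-LCST-Pair}. \textsf{Subtree-Isomorphism-Pair} asks whether some $a\in A$ is isomorphic to a subtree of some $b\in B$. In the rooted versions, the isomorphism must send root to root.

\section{\BPC{} and the Plan of the Proof}\label{sec:outline}

\begin{theorem}[{\cite[Theorem~3.1]{CGLRR19}}]\label{thm:main}
Fix $\delta\in(0,1)$ and let $\rho(D)=2^{(\log D)^{1-\delta}}$. For elements and programs of size $2^{(\log N)^{o(1)}}$, any two of the following problems reduce to each other in deterministic near-linear time.
\begin{enumerate}
\item \textsf{Closest-LCS-Pair} and \textsf{Furthest-LCS-Pair}, exact or $\rho(D)$-approximate.
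\item \textsf{Closest-RegExp-String-Pair}, exact or in the gap version, where one must distinguish optimum $1$ from optimum below $1/\rho(D)$.
\item \textsf{Max-LCST-Pair} and \textsf{Min-LCST-Pair}, exact or $\rho(D)$-approximate, rooted or unrooted.
\item \textsf{Max-TropSim} and \textsf{Min-TropSim}, exact or $\rho(D)$-approximate.
\item \textsf{OAPT}.
\item \BPP.
\item \textsf{RegExp-String-Pair}.
\item \textsf{Subtree-Isomorphism-Pair}, rooted or unrooted.
\end{enumerate}
\end{theorem}

All reductions pass through \BPP. The reductions to it are in Theorem~\ref{thm:upper}. The reductions from it come from the following statement, which is proved in Sections~\ref{sec:regexp}--\ref{sec:trees}.

\begin{theorem}[Gap Encodings]\label{thm:gap}
Let $P$ be a branching program of size at most $S$, let $c\in\{0,1\}$ and $0<\eps\le1/2$, and put $K=\log^3S\cdot\log(\eps^{-1}\log S)$. Let $\val$ be one of $\maxsim$, $s$, $\LCS$, or rooted or unrooted $\LCST$. There are a number $\theta>0$ and maps $X,Y$, all computable in time $2^{O(K)}$, such that for all $a,b$:
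\begin{itemize}
\item \textbf{Completeness:} if $P(a,b)=c$, then $\val(X(a),Y(b))\ge\theta$.
\item \textbf{Soundness:} if $P(a,b)\ne c$, then $\val(X(a),Y(b))<\eps\theta$.
\end{itemize}
For $\maxsim$ and $s$ we have $\theta=1$. For $\LCST$, the trees are binary, $|Y(b)|\ge\theta$, and when $P(a,b)=c$ the tree $Y(b)$ is isomorphic to a subtree of $X(a)$, root to root.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:upper}, it remains to reduce \BPP{} to each problem. Enlarging $S$, we may assume that it is a power of two and exceeds a constant depending on $\delta$. Let $e=\lceil3/\delta\rceil$ and $\eps=2^{-\log^eS}$, and apply $X$ and $Y$ to all elements of $A$ and $B$. Since $K=O(\log^{e+3}S)=(\log N)^{o(1)}$, this takes near-linear time, and the new elements have size $D\le2^{O(K)}=2^{(\log N)^{o(1)}}$. Moreover $(e+3)(1-\delta)<e$, so $\log\rho(D)=o(\log^eS)$ and $\eps\rho(D)^2<1$.

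For a max problem take $c=1$. The optimum is at least $\theta$ if $P$ accepts some pair, and is below $\eps\theta$ otherwise. For a min problem take $c=0$. The optimum is below $\eps\theta$ if $P$ accepts some pair, and is at least $\theta$ otherwise. A $\rho(D)$-approximation separates the two cases, which proves items 1--4.

Item 5 follows from $c=0$ and~\eqref{eq:alt}. Item 7 follows from $c=1$, since $\maxsim(E,w)=1$ means $w\in L(E)$. For item 8 take $c=1$ and exchange the two lists. If $P(a,b)=1$ then $Y(b)$ embeds in $X(a)$. Otherwise $\LCST(X(a),Y(b))<\theta\le|Y(b)|$, so it does not.
\end{proof}

Taking $\eps=2^{-3(\log N)^{1-\delta}}$ instead gives near-linear time reductions to $2^{(\log N)^{1-\delta}}$-approximation, with elements of size $N^{o(1)}$.

\section{Small Space Gives a Reduction to \BPP}\label{sec:space}

This direction follows the plan of~\cite{CGLRR19}. We use Savitch's theorem that $\mathsf{NSPACE}[\log^2n]\subseteq\mathsf{SPACE}[\log^4n]$~\cite{Sav70}, and the fact that a regular expression can be converted in polynomial time to an equivalent nondeterministic automaton~\cite{Tho68}.

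We first preprocess each element in polynomial time. An expression is replaced by its automaton. In a tree we record, for each directed edge, the number of vertices beyond it. All elements are then padded to a common length of $n$ bits.

\begin{lemma}\label{lem:space}
For each of the integer-valued measures $\LCS$, $\agr$, $2^{t/2}s$, and rooted or unrooted $\LCST$, the predicate $\val(a,b)\ge k$ is in $\mathsf{NSPACE}[\log^2n]$.
\end{lemma}
\begin{proof}
For $\LCS$, guess the matched positions from left to right and count them. For $\agr$, guess an accepting run of the automaton on a word of length $|b|$, and count the agreements with $b$ (compare~\cite{JR91}). For $2^{t/2}s$, evaluate the definition recursively with sums in place of averages. This needs $t\le\log n$ frames of $O(\log n)$ bits.

For $\LCST$, guess a vertex in each tree (the roots, in the rooted version), regard the trees as rooted there, and \emph{explore} this pair. To explore $(u,v)$, add one to a counter, guess a partial matching between the children of $u$ and those of $v$, and explore each matched pair. The possible final counts are exactly the sizes of the common subtrees. A stack frame takes $O(\log n)$ bits, since degrees are bounded. Explore last the matched child of $u$ with the most descendants, and let that call overwrite the current frame. Every other call at least halves the number of descendants, so there are $O(\log n)$ frames.
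\end{proof}

\begin{theorem}\label{thm:upper}
Every problem in Theorem~\ref{thm:main} reduces to \BPP{} in near-linear time.
\end{theorem}
\begin{proof}
Append $k$ to $b$. By Lemma~\ref{lem:space} and Savitch's theorem, the predicate $\val(a,b)\ge k$ and its negation are decided by deterministic machines with $2^{\polylog n}$ configurations and one accepting configuration. Such a machine gives a branching program of size $2^{\polylog n}$, constructible in time $2^{\polylog n}$, as follows. The nodes of each layer are the configurations, and the layers read the input bits cyclically. A configuration advances when the layer reads the bit under its input head, and otherwise waits; halted configurations always wait. Each cycle simulates at least one step, so $2^{\polylog n}$ cycles suffice.

As $n=2^{(\log N)^{o(1)}}$, the program has size $2^{(\log N)^{o(1)}}$. Binary search on $k$ now solves each max or min problem exactly with $O(\log n)$ calls to \BPP, and so solves its approximate and gap versions. The three decision problems use the predicates $s(a,b)<1$, $\agr(a,b)\ge|b|$ and $\LCST(a,b)\ge|a|$ in the same way.
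\end{proof}

\section{Regular Expressions}\label{sec:regexp}

A regular expression is \emph{levelled}, of depth $t$, if its parse tree is a complete binary tree of depth $t$ with letters at the leaves, and for each $\ell\in\{1,\dots,t\}$ the nodes at depth $\ell-1$ are either all unions or all concatenations. We call $\ell$ a \emph{union level} or a \emph{concatenation level} accordingly. The \emph{shape} of the expression is $t$ together with the set of union levels.

\begin{theorem}\label{thm:regexp}
Let $P,c,\eps,K$ be as in Theorem~\ref{thm:gap}. In time $2^{O(K)}$ one can map $a$ to a levelled expression $E(a)$, and $b$ to a word $w(b)$ of length $m\ge4/\eps$, so that
\[
P(a,b)=c\ \Rightarrow\ w(b)\in L(E(a)),\qquad\qquad
P(a,b)\ne c\ \Rightarrow\ \agr(E(a),w(b))<\eps m/2 .
\]
The shape does not depend on $a$, and all words of $L(E(a))$ have length $m$. The depth is $4\log m=O(K)$, and the size of the alphabet is a power of two $q\le m$.
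\end{theorem}

This contains the $\maxsim$ case of Theorem~\ref{thm:gap}. Throughout the section, $\F$ is a field whose size $q$ is a power of two, and \emph{functions} map pairs $(a,b)$ to $\F$.

\subsection{Folding a Branching Program}

\begin{definition}\label{def:order}
A function $f$ has \emph{order $0$} if $f(a,b)=\alpha(a)+\beta(b)$ for some $\alpha,\beta$. It has \emph{order $j+1$} if $f=\varphi(g_0,g_1,g_2)$ for a surjection $\varphi\colon\F^3\to\F$ and functions $g_0,g_1,g_2$ such that
\[
f_r:=g_0+rg_1+r^2g_2
\]
has order $j$ for every $r\in\F$.
\end{definition}

\begin{lemma}[Folding]\label{lem:fold}
Let $V$ be a vector space of functions, all of order $j$. For $x,y\in V^{2^k}$, the function $\ip xy=\sum_ix_iy_i$ has order $j+k+1$.
\end{lemma}
\begin{proof}
If $k=0$, take $(g_0,g_1,g_2)=(x,y,0)$ and $\varphi(c_0,c_1,c_2)=c_0c_1$. Then $f_r=x+ry\in V$.

If $k>0$, split $x=(x',x'')$ and $y=(y',y'')$ into halves. Let $g_0,g_1,g_2$ be the coefficients in~\eqref{eq:fold}, and take $\varphi(c_0,c_1,c_2)=c_1$. Then $f_r=\ip{x'+rx''}{ry'+y''}$ is an inner product of two vectors in $V^{2^{k-1}}$, and has order $j+k$ by induction.
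\end{proof}

\begin{lemma}\label{lem:bp}
A branching program $P$ of size at most $S$ computes a function of order $j$, where $1\le j=O(\log^3S)$ and $j$ does not depend on $\F$.
\end{lemma}
\begin{proof}
The edges leaving one layer form a $W\times W$ Boolean matrix whose entries are constants or literals, and $P(a,b)$ is an entry of the Boolean product of these matrices. Multiplying them along a balanced binary tree gives a circuit of NOT gates and binary AND gates, of size $O(S^4)$ and depth $d=O(\log^2S)$, with $d\ge1$.

Let $V_\ell$ be the $\F$-span of the constant $1$, the input bits, and the AND gates of depth at most $\ell$. Choose $k=O(\log S)$ so that each of these spanning lists has at most $2^k$ members. Since $\neg g=1-g$, every gate of depth at most $\ell$ lies in $V_\ell$. Hence each spanning function of $V_{\ell+1}$ is a product of two members of $V_\ell$, one of which may be $1$. Every member of $V_{\ell+1}$ is therefore $\ip xy$ for some $x,y\in V_\ell^{2^k}$.

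The members of $V_0$ are affine, so they have order $0$. By Lemma~\ref{lem:fold} and induction, the members of $V_\ell$ have order $\ell(k+1)$. Finally $P\in V_d$, so $j=d(k+1)$ works.
\end{proof}

\subsection{From Folds to Expressions}

For $f$ of order $j$ and $c\in\F$, we define an expression $E_{f,c}$ depending only on $a$, and a word $w_f\in\F^{q^j}$ depending only on $b$. If $j=0$, they are the single letters
\[
E_{f,c}=c-\alpha(a),\qquad w_f=\beta(b).
\]
If $j>0$, we use $\varphi$ and $f_r$ from Definition~\ref{def:order}. Writing $\bigodot$ for concatenation in a fixed order of $\F$, put
\begin{equation}\label{eq:expr}
E_{f,c}=\bigcup_{\varphi(c_0,c_1,c_2)=c}\ \ \bigodot_{r\in\F}E_{f_r,\;c_0+rc_1+r^2c_2},
\qquad\qquad w_f=\bigodot_{r\in\F}w_{f_r}.
\end{equation}
All words of $L(E_{f,c})$ have length $q^j$.

\begin{lemma}\label{lem:expr}
If $f(a,b)=c$, then $w_f\in L(E_{f,c})$. Otherwise $\maxsim(E_{f,c},w_f)\le2j/q$.
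\end{lemma}
\begin{proof}
The case $j=0$ is immediate. Let $j>0$. If $f(a,b)=c$, choose the alternative with $c_i=g_i(a,b)$ and apply induction to each of the $q$ blocks.

If $f(a,b)\ne c$, then every alternative $(c_0,c_1,c_2)$ differs from $(g_0,g_1,g_2)(a,b)$. Distinct polynomials of degree at most two agree in at most two points, so $c_0+rc_1+r^2c_2=f_r(a,b)$ for at most two $r$. By induction, every other block has similarity at most $2(j-1)/q$. The average over the blocks is at most $2/q+2(j-1)/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regexp}]
Take $j$ from Lemma~\ref{lem:bp}, and let $q$ be the least power of two above $4j/\eps$. Set $E(a)=E_{P,c}$, $w(b)=w_P$ and $m=q^j\ge q>4/\eps$. Lemma~\ref{lem:expr} gives both implications.

Each union in~\eqref{eq:expr} is nonempty because $\varphi$ is onto. Repeat an alternative until there are exactly $q^3$. One step of~\eqref{eq:expr} is then $3\log q$ union levels followed by $\log q$ concatenation levels. So $E(a)$ is levelled, of depth $4j\log q=O(K)$.

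For the running time, build $\F$ by exhaustive search in time $\poly(q)$. Store a member of $V_\ell$ as its list of coefficients, and an inner product as its two vectors. The proofs of Lemmas~\ref{lem:fold} and~\ref{lem:bp} compute $\varphi$ and each $f_r$ from $f$ in time $\poly(S,q)$. At order $0$, the functions $\alpha$ and $\beta$ are read off from the coefficients. The recursion makes $O(q^{4j})=2^{O(K)}$ calls.
\end{proof}

\begin{remark}\label{rem:alphabet}
In \cite[Corollary~5.8, arXiv version]{CGLRR19}, the gap is passed to expressions and trees through a tensor $v$ that does not depend on its max coordinates. For such a tensor, $s(u,v)$ is at most the average entry of $v$, so $s(u,v)=1$ forces $v$ to be all ones. This makes the restricted gap problem easy, and we use a word over $\F$ in place of $v$.

A growing alphabet is needed for the gap in item 2, unless the whole class has near-linear time algorithms. Over an alphabet of constant size $q$, some two of any $q+1$ words have similarity at least $1/\binom{q+1}2$. Thus, for large $D$, a maximal subset of $B$ with pairwise similarities below $1/\rho(D)$ has at most $q$ members. It can be found greedily, and testing it against $A$ solves the gap problem. For the exact problem in item 7, writing each letter in binary gives a two-letter alphabet.
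\end{remark}

\subsection{Agreement in Terms of Leaves}

From now on, $E=E(a)$ and $w=w(b)$ are as in Theorem~\ref{thm:regexp}, and $t$ is the depth. Name the leaves of $E$ by strings $i\in\{0,1\}^t$, and let $E_i$ be the letter at $i$. The bits of $i$ at the concatenation levels spell the position $p(i)$ that this letter can occupy in a word. Call $i$ a \emph{hit} if $E_i=w_{p(i)}$. Call two distinct leaves \emph{compatible} if the first level at which they differ is a concatenation level.

\begin{lemma}\label{lem:hits}
The following are equal: (i) $\agr(E,w)$; (ii) the value at the root when hits get $1$, other leaves get $0$, unions take maxima and concatenations take sums; (iii) the largest number of pairwise compatible hits.
\end{lemma}
\begin{proof}
Quantities (i) and (iii) both obey the recursion in (ii). At a union, a word comes from one child, and a compatible set lies below one child. At a concatenation, the choices below the two children are independent.
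\end{proof}

\section{Tensor Problems}\label{sec:tensor}

\begin{proof}[Proof of Theorem~\ref{thm:gap} for $s$]
Write letters $\sigma$ as strings of $\log q$ bits. Let $u_{i,\sigma}$ indicate that $E_i=\sigma$, and let $v_{i,\sigma}$ indicate that $w_{p(i)}=\sigma$. Then $\max_\sigma u_{i,\sigma}v_{i,\sigma}$ indicates that $i$ is a hit. Apply $\max$ to the bits of $i$ at union levels and $\E$ to those at concatenation levels, with $i_1$ outermost. By Lemma~\ref{lem:hits}(ii), the result is $\agr(E,w)/m$.

To make the operators alternate, insert a dummy $\E$ coordinate before each $\max$ coordinate, and a dummy $\max$ coordinate after each original $\E$ coordinate. The tensors now have size $(2^tq)^2$ and satisfy $s(u,v)=\agr(E,w)/m$. Take $X(a)=u$, $Y(b)=v$ and $\theta=1$.
\end{proof}

\section{Longest Common Subsequence}\label{sec:lcs}

\begin{proof}[Proof of Theorem~\ref{thm:gap} for $\LCS$]
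Let $X(a)$ list the symbols $(i,E_i)$ in lexicographic order of $i$. Let $Y(b)$ list the symbols $(i,w_{p(i)})$ in the lexicographic order in which $1$ precedes $0$ at the union levels. Both strings have length $2^t$, and neither repeats a symbol. Their common symbols correspond to the hits, and two leaves come in the same order in both exactly when they are compatible. By Lemma~\ref{lem:hits}(iii), $\LCS(X(a),Y(b))=\agr(E,w)$. Take $\theta=m$.
\end{proof}

\section{Subtree Isomorphism and Largest Common Subtree}\label{sec:trees}

We build a rooted binary tree $H$ from $E$, and a rooted binary tree $G$ from $w$, in three steps.

\paragraph{Cores.}
The core of $H$ is the parse tree of $E$, in which leaf $i$ has label $(p(i),E_i)$. The core of $G$ also has depth $t$, but its nodes have two children at concatenation levels and one child at union levels. Its leaves are the $m$ positions $p$, and leaf $p$ has label $(p,w_p)$. Number the possible labels $1,\dots,mq$. Labels only guide the construction; the final trees are unlabelled.

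\paragraph{Stalks.}
Below each leaf with label $\lambda$, hang a path of $(2t+1)\lambda$ edges. Its lower end is a \emph{tip}, which inherits the label. Write $d$ for distance in the two trees built so far. Together they have at most $R=2^{t+1}(2+(2t+1)mq)$ edges.

\paragraph{Bushes.}
Let $h$ be the least positive integer with $2^h\ge(2h+1)R$, so that $2^h=O(R\log R)$. Stretch every edge into a path of $2h+1$ edges. Then make each tip the root of a complete binary tree of height $h$, its \emph{bush}. A bush has $\Lambda=2^{h+1}-1$ vertices. The vertices outside the bushes, in $G$ and $H$ together, number at most $(2h+1)R\le\Lambda$.

\begin{lemma}\label{lem:trees}
If $w\in L(E)$, then $G$ is isomorphic to a subtree of $H$, root to root. In all cases, a common subtree of the unrooted trees $G$ and $H$ has at most $(\max\{2,\agr(E,w)\}+1)\Lambda$ vertices.
\end{lemma}
\begin{proof}
A derivation of $w$ from $E$ keeps one child of every union it visits. What it keeps is a copy of the core of $G$ with the same labels. This copy extends over the stalks and bushes, which proves the first statement.

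For the second, let $\psi$ be an isomorphism from a subtree of $G$ onto a subtree of $H$. Paths in a tree are unique, so $\psi$ preserves distances. Say that a tip $x$ of $G$ is \emph{linked} to a tip $x'$ of $H$ if $\psi$ sends some vertex of the bush of $x$ into the bush of $x'$.

The distance between vertices in the bushes of two tips $x,y$, possibly equal, is $(2h+1)d(x,y)$ plus a number between $0$ and $2h$. It therefore determines $d(x,y)$. So any two links $(x,x')$ and $(y,y')$ satisfy
\begin{equation}\label{eq:dist}
d(x,y)=d(x',y').
\end{equation}
In particular $x=y$ if and only if $x'=y'$, so the links form a matching, say of size $k$. A vertex in the domain of $\psi$ lies in the bush of a linked tip, unless it or its image is outside all bushes. The domain thus has at most $(k+1)\Lambda$ vertices. It remains to show that $k\le\agr(E,w)$ when $k\ge3$.

Let $x,y,z$ be distinct tips of either tree. The three paths joining them meet at a vertex of degree three, which lies in the core. The distance from $x$ to that vertex is
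\[
\tfrac12\bigl(d(x,y)+d(x,z)-d(y,z)\bigr).
\]
It also equals $(2t+1)\lambda$ plus a number between $0$ and $2t$, where $\lambda$ is the label of $x$. The three distances therefore determine $\lambda$. As $k\ge3$, equation~\eqref{eq:dist} shows that linked tips have equal labels. Hence the $k$ linked tips of $H$ hang from hits.

Subtracting the lengths of the stalks from~\eqref{eq:dist}, we see that the links also preserve distances between leaves of the cores. Two leaves whose paths from the root separate at level $\ell$ are at distance $2(t-\ell+1)$, and in $G$ paths separate only at concatenation levels. So the $k$ hits are pairwise compatible, and Lemma~\ref{lem:hits}(iii) gives $k\le\agr(E,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap} for $\LCST$]
Take $X(a)=H$, $Y(b)=G$ and $\theta=m\Lambda\le|G|$. The trees are built in time $\poly(2^t)=2^{O(K)}$. If $P(a,b)=c$, then $G$ embeds in $H$ root to root. Otherwise $\agr(E,w)<\eps m/2$, and also $2\le\eps m/2$. Every common subtree, rooted or not, then has at most $(\eps m/2+1)\Lambda<\eps\theta$ vertices.
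\end{proof}

This completes the proofs of Theorems~\ref{thm:gap} and~\ref{thm:main}.

\section{The Data Structure Setting}\label{sec:ds}

The maps $X$ and $Y$ act on one element at a time, so they also apply to nearest neighbor search. Here a database of $N$ strings is preprocessed, and a query $b$ asks for a stored string $a$ maximizing $\LCS(a,b)$.

\begin{cor}[\cite{CGLRR19}]
For strings of length $2^{(\log N)^{o(1)}}$, a $\rho(D)$-approximate data structure yields an exact one. Preprocessing time and space grow by an additive $N^{1+o(1)}$, and query time grows by a factor $N^{o(1)}$.
\end{cor}
\begin{proof}
Let $P$ be the program from Theorem~\ref{thm:upper} that decides $\LCS(a,b)\ge k$ on inputs $a$ and $(b,k)$. Apply Theorem~\ref{thm:gap} with $c=1$ and with $\eps$ as in the proof of Theorem~\ref{thm:main}, and store the strings $X(a)$. Given $b$ and $k$, query $Y(b,k)$, and let $X(a^*)$ be the answer. If some stored $a$ has $\LCS(a,b)\ge k$, then $\LCS(X(a^*),Y(b,k))\ge\theta/\rho(D)>\eps\theta$, so $\LCS(a^*,b)\ge k$ as well. We test this last inequality directly and use binary search on $k$.
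\end{proof}

\end{document}
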